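\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{question}[proposition]{Question}
\newtheorem{example}[proposition]{Example}

\newcommand{\SH}{\mathcal{SH}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathbb{A}}
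\newcommand{\one}{\mathbf{1}}
\newcommand{\ua}{\underline{a}}
\newcommand{\ub}{\underline{b}}
\newcommand{\scr}{\mathcal}
\DeclareMathOperator*{\colim}{colim}

\title{The completion theorem for algebraic cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for a linearly reductive group $G$ over a field, Borel-equivariant algebraic cobordism is the derived completion of genuine $G$-equivariant algebraic cobordism at finitely many elements of the augmentation ideal.
The same holds for all modules over algebraic cobordism.
We also prove a completion theorem for every family of subgroups of a tame finite group and, in characteristic zero, for every family generated by finitely many reductive subgroups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{A motivic Greenlees--May theorem}
Let $k$ be a field, $G$ a linearly reductive algebraic group over $k$, and $X$ a smooth $G$-variety.
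There are two notions of equivariant algebraic cobordism of $X$.
The \emph{Borel} theory \cite{HM13,Kri12} is the cobordism of $X_{hG} = (X \times \E G)/G$, where $\E G$ is a union of open subsets of representations on which $G$ acts freely.
The \emph{genuine} theory of Khan--Ravi \cite{KR24} is represented by a ring spectrum $\MGL_G$ in the equivariant motivic stable category $\SH^G(k)$ of Hoyois \cite{Hoy17}.
The projection $\E G \to *$ gives a comparison map from the genuine theory to the Borel theory.

The \emph{completion problem} asks whether this map is a completion with respect to the augmentation ideal
\[ J = \ker\bigl(\MGL_G^{2*,*}(k) \to \MGL^{2*,*}(k)\bigr). \]
For topological $K$-theory the corresponding statement is the theorem of Atiyah--Segal \cite{AS69}.
For modules over complex cobordism it is due to Greenlees--May \cite{GM97} when the identity component is a torus, and to La Vecchia \cite{LV24} for all compact Lie groups.
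In algebraic geometry the problem has been studied extensively for $K$-theory; see for example \cite{Tho88,Kri18,CJ23}.
For algebraic cobordism and diagonalizable $G$, it is solved by the Euler classes of characters.
To our knowledge it has remained open for nonabelian groups, even finite ones.
We solve it for all $G$.

For a finite list $\ua$ of homogeneous elements, we write $\Gamma_{\ua} M$ and $M^\wedge_{\ua}$ for the derived torsion and the derived completion of a module $M$ (see \S\ref{subsec:completion}).

\begin{theorem}[see Corollary \ref{cor:mgl}] \label{thm:intro-main}
Let $G$ be a linearly reductive group over a field $k$ of exponential characteristic $e$, with a faithful representation of dimension $n$.
There is a list $\ua$ of $n$ homogeneous elements of $J$ such that for every $\MGL_G$-module $M$ we have natural equivalences
\[ \Gamma_{\ua} M \simeq \E G_+ \otimes M \quad\text{and}\quad M^\wedge_{\ua} \simeq \iHom(\E G_+, M). \]
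In particular, for every smooth $G$-scheme $X$ the comparison map induces an equivalence
\[ \MGL_G(X)^\wedge_{\ua} \simeq \MGL(X_{hG}). \]
If $e$ is invertible on $M$, then $\ua$ may be enlarged by any finite set of homogeneous elements of $J$.
\end{theorem}

\begin{remark}
As in \cite{GM97,LV24,CJ23}, the completion is derived.
The analogous statement for the ordinary completion of homotopy groups is false already for algebraic $K$-theory \cite{Kri18}.
\end{remark}

\subsection{Related results}
Theorem \ref{thm:intro-main} says that freeness of an action is described by the vanishing of finitely many cobordism classes.
Our proof applies to other conditions on stabilizers, and to other ring spectra.

\subsubsection{Families of subgroups}
Let $\scr F$ be a family of subgroups of $G$, and let $\E\scr F$ be the universal motivic $G$-space with isotropy in $\scr F$.

\begin{theorem}[see Theorem \ref{thm:main} and Proposition \ref{prop:examples}] \label{thm:intro-families}
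Suppose that either $G$ is a finite constant group of order invertible in $k$, or that $k$ has characteristic zero and $\scr F$ is generated by finitely many reductive subgroups.
Then there is a finite list $\ua$ of homogeneous elements of $\MGL_G^{2*,*}(k)$ such that for every $\MGL_G$-module $M$ we have
\[ \Gamma_{\ua} M \simeq \E\scr F_+ \otimes M \quad\text{and}\quad M^\wedge_{\ua} \simeq \iHom(\E\scr F_+, M). \]
\end{theorem}

\subsubsection{Other ring spectra}
The equivalences for modules use only one property of $\MGL_G$: on each Grassmannian, some multiple of the tautological quotient bundle has a Thom isomorphism.
No compatibility between these isomorphisms is needed.
It is enough, for example, to have Thom isomorphisms for hyperbolic bundles (Example \ref{ex:hyperbolic}).

For homotopy $K$-theory over an infinite field, we show that the list in Theorem \ref{thm:intro-families} can be any sufficiently large finite set of virtual representations which restrict to zero on $\scr F$ (Corollary \ref{cor:kgl}).
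This is a motivic version of the theorem of Adams--Haeberly--Jackowski--May \cite{AHJM88}.

\subsection{Sketch proof of the completion theorem}
We describe $\scr F$ by a representation $V$ of dimension $n$ and an open subset $O = \coprod_i O_i$ of $\coprod_i \Gr_i(V)$, in such a way that $K \in \scr F$ if and only if $V^K \in O$.
Let $Q$ be the tautological quotient bundle and let $N \ge n$.
The Euler class of $Q^{\oplus N}$ acts on the dualizable module $\MGL_G \otimes \Gr_i(V)/O_i$, and we define $a_i$ to be its trace.
Let $\St_j$ be the variety of $j$-frames in $V$, and $U_j \subset \St_j$ the open set of frames with span in $O$.
We prove three facts.
\begin{enumerate}
\item The $U_j$ generate $\E\scr F$.
\item All the $a_i$ vanish on all the $U_j$.
\item If a module vanishes on $U_j$ and on $\St_{j+1}$, then $a_j$ acts invertibly on it over $\St_j$.
\end{enumerate}
By (3) and descending induction, a module which vanishes on $\E\scr F$ becomes zero modulo $a_n, \dots, a_0$.
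Together with (1) and (2), this implies the theorem formally.

Both (2) and (3) come from the observation that a frame is a section of $Q^{\oplus N}$, vanishing exactly at the subspaces which contain the frame.
In (2) these subspaces lie in $O$, which has been collapsed.
In (3) there is only one such subspace.
The hypothesis on the module makes it split off from the Grassmannian, and its contribution to the trace is a unit.

\subsection{Open questions}
We do not settle the following refinements.

\subsubsection{}
For algebraic cobordism, we relate our classes to the kernel of a restriction map only for the trivial family.
\begin{question}
In Theorem \ref{thm:intro-families}, can $\ua$ be enlarged by arbitrary homogeneous elements of $\MGL_G^{2*,*}(k)$ which restrict to zero on all members of $\scr F$?
\end{question}

\subsubsection{}
For infinite groups and nontrivial families, we use resolution of singularities to see that $O$ is dualizable.
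\begin{question}
Does Theorem \ref{thm:intro-families} hold for finitely generated families of subgroups of an arbitrary linearly reductive group in positive characteristic?
\end{question}

\subsection{Organization}
In \S\ref{sec:prelim} we list the facts we need about $\SH^G$, completions and traces.
In \S\ref{sec:isotropy} we describe families by subsets of Grassmannians, prove (1), and establish dualizability.
In \S\ref{sec:traces} we construct the classes $a_i$ and prove (2) and (3).
The theorems are deduced in \S\ref{sec:main}.

\subsection{Acknowledgements}
Two ideas in the proof come from equivariant topology.
Schwede \cite{Sch24} defines Chern classes in equivariant complex bordism as transfers of Euler classes along Grassmannians, and for the trivial family our classes are a variant of his.
La Vecchia \cite{LV24} deduces the completion theorem from classes of this kind by induction along the subgroups $U(j) \subset U(n)$, and our induction over frames is the algebraic form of his.
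What we add is the support condition $O$, which gives access to other families, and the use of a high power of the Euler class, which removes the need for a double coset formula.
The motivic spaces $\E\scr F$ were studied for finite groups by Gepner--Heller \cite{GH23}.

\section{Preliminaries} \label{sec:prelim}

\subsection{Conventions regarding group actions}
Throughout, $k$ is a field with algebraic closure $\bar k$, and $G$ is a linearly reductive affine group scheme of finite type over $k$.
Representations are finite dimensional.
A \emph{$G$-scheme} is a $k$-scheme with an action of $G$ which admits an equivariant immersion into the projective space of a representation.
Morphisms and vector bundles are equivariant.
We identify a vector bundle with its total space, and write $E \setminus 0$ for the complement of the zero section.

A \emph{family} is a set of closed subgroup schemes of $G_{\bar k}$ which is stable under conjugation and passage to subgroups.
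A $G$-scheme has \emph{isotropy in $\scr F$} if the stabilizers of its $\bar k$-points belong to $\scr F$.

\begin{lemma} \label{lem:sections}
Let $X$ be an affine $G$-scheme.
\begin{enumerate}
\item A collection of invariant open subsets covers $X$ as soon as it covers the $\bar k$-points with closed orbit.
\item Let $x \in X(\bar k)$ have closed orbit and stabilizer $K$, and let $V$ be a representation.
The vectors $s(x)$, where $s$ runs through the equivariant $k$-morphisms $X \to V$, span $V_{\bar k}^K$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A nonempty invariant closed subset of $X_{\bar k}$ contains a closed orbit.

(2) The orbit map $G_{\bar k}/K \to X_{\bar k}$ is a closed immersion.
Taking invariants is exact and commutes with field extension.
Hence $(\scr O(X) \otimes V)^G \otimes_k \bar k$ surjects onto $(\scr O(G_{\bar k}/K) \otimes V)^G = V_{\bar k}^K$.
\end{proof}

\subsection{Equivariant motivic spectra}
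For a $G$-scheme $S$, Hoyois \cite{Hoy17} constructs a presentably symmetric monoidal stable $\infty$-category $\SH^G(S)$.
It receives a colimit preserving symmetric monoidal functor $X \mapsto X_+$ from presheaves on smooth $G$-schemes over $S$; we omit $\Sigma^\infty$ from the notation.
A morphism $f: T \to S$ induces a colimit preserving symmetric monoidal functor $f^*$, also written $M \mapsto M_T$.
We use the following results of \cite{Hoy17}.
\begin{enumerate}
\item[(H1)] If $f$ is smooth, then $f^*$ has a left adjoint $f_\sharp$, satisfying base change and the projection formula, and $f_\sharp \one = T_+$.
\item[(H2)] $\SH^G$ satisfies descent for invariant open covers, and $X \mapsto X_+$ sends Zariski squares to pushouts.
\item[(H3)] If $f$ is a torsor under a vector bundle, then $f^*$ is fully faithful.
Every $G$-scheme is the base of such a torsor with affine total space.
\item[(H4)] The restrictions to an invariant closed subscheme and to its open complement are jointly conservative.
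\item[(H5)] Write $\Th_X(E) = E/(E \setminus 0)$ for a vector bundle $E$ on $X$.
If $Z \subset X$ is a closed immersion of smooth $G$-schemes with normal bundle $\nu$, then $X/(X \setminus Z) \simeq \Th_Z(\nu)$.
\item[(H6)] If $X$ is smooth and projective, then $\Th_X(E) \in \SH^G(k)$ is dualizable.
\end{enumerate}
We say that $M$ \emph{vanishes on $T$} if $M_T = 0$.
It then vanishes on every $G$-scheme over $T$.
By (H2)--(H4), vanishing can be checked on an invariant open cover, on a vector bundle torsor, or on a closed subscheme and its complement.

Let $\scr S$ be a sieve in the category of smooth $G$-schemes over $S$.
We write $\E\scr S$ for the presheaf with value $*$ on $\scr S$ and $\emptyset$ elsewhere, and $\widetilde\E\scr S$ for the cofiber of $\E\scr S_+ \to \one$.
For $S = \Spec(k)$, the smooth $G$-schemes with isotropy in a family $\scr F$ form a sieve; this defines $\E\scr F$ and $\widetilde\E\scr F$.
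For the trivial family we write $\E G$.

\begin{lemma} \label{lem:sieve}
The object $\widetilde\E\scr S$ is an idempotent algebra, and it vanishes on all members of $\scr S$.
If $M$ vanishes on all members of $\scr S$, then $\E\scr S_+ \otimes M = 0$.
\end{lemma}
\begin{proof}
We have $\E\scr S \times \E\scr S = \E\scr S$, and the restriction of $\E\scr S$ to a member of $\scr S$ is the terminal presheaf.
This gives the first two claims.
The presheaf $\E\scr S$ is the colimit of the members $f: X \to S$ of $\scr S$, and $X_+ \otimes M \simeq f_\sharp f^* M$.
This gives the last one.
\end{proof}

\subsection{Orientations}
By a \emph{ring spectrum} we mean a commutative algebra $R$ in $\SH^G(k)$.
We put $M\{d\} = \Sigma^{2d,d} M$.
A vector bundle $E$ of rank $r$ on $X$ is \emph{$R$-orientable} if there is an equivalence of $R_X$-modules $R_X \otimes \Th_X(E) \simeq R_X\{r\}$ in $\SH^G(X)$.
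Direct sums of orientable bundles are orientable.

For a representation $V$, let $\Gr_i(V)$ be the Grassmannian of $i$-dimensional subspaces $S \subset V$, and let $Q$ be the bundle with fibers $V/S$.

\begin{definition}
A ring spectrum $R$ is \emph{weakly orientable} if on every $\Gr_i(V)$, the bundle $Q^{\oplus N}$ is $R$-orientable for some $N \ge 1$.
\end{definition}

\begin{example} \label{ex:mgl}
The ring spectrum $\MGL_G$ is the Thom spectrum of the rank zero part of equivariant $K$-theory; see \cite{KR24}, and \cite[\S16]{BH21} for the Thom spectrum formalism.
Every vector bundle on a smooth $G$-scheme is $\MGL_G$-orientable.
If $Y$ is smooth with free action and quasi-projective quotient, then $\SH^G(Y) \simeq \SH(Y/G)$, and the restriction of $\MGL_G$ to $Y$ is Voevodsky's $\MGL$.
\end{example}

\begin{example} \label{ex:kgl}
By \cite{Hoy20} there is a ring spectrum $\KGL_G$ for which all vector bundles are orientable, and which represents equivariant homotopy $K$-theory.
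For smooth $X$ we have $\KGL_G^{2d,d}(X) = K_0^G(X)$.
\end{example}

\begin{example} \label{ex:hyperbolic}
The scheme of pairs $(v,\phi) \in E \oplus E^\vee$ with $\phi(v) = 1$ is a vector bundle torsor over both $E \setminus 0$ and $E^\vee \setminus 0$.
Hence $\Th_X(E) \simeq \Th_X(E^\vee)$.
It follows that $R$ is weakly orientable if all bundles of the form $E \oplus E^\vee$ are $R$-orientable.
\end{example}

\subsection{Completions and traces} \label{subsec:completion}
Let $R$ be a ring spectrum and $a \in R^{2d,d}(k)$.
For an $R$-module $M$, we write $M/a$ for the cofiber of $a: M\{-d\} \to M$, and $M[a^{-1}]$ for the telescope of $a$.
Let $\Gamma_a R$ be the fiber of $R \to R[a^{-1}]$.
For a list $\ua = (a_0, \dots, a_n)$ we put, following \cite{GM97},
\[ \Gamma_{\ua} M = \Gamma_{a_0} R \otimes_R \dots \otimes_R \Gamma_{a_n} R \otimes_R M \quad\text{and}\quad M^\wedge_{\ua} = \iHom_R(\Gamma_{\ua} R, M). \]
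The module $\Gamma_a R$ is the colimit of the fibers of the maps $a^m: R \to R\{md\}$.
Hence $M^\wedge_{\ua} \simeq \lim_m M/(a_0^m, \dots, a_n^m)$, and so completion commutes with passage to the graded spectrum of sections over a smooth $G$-scheme.
Moreover the fiber of $a^m$ is an iterated extension of twists of $\Sigma^{-1} R/a$, so that
\begin{equation} \label{eq:koszul}
M/(a_0, \dots, a_n) = 0 \quad\Longrightarrow\quad \Gamma_{\ua} M = 0.
\end{equation}

If $D$ is a dualizable $R$-module and $f: D \to D\{d\}$, the \emph{trace} of $f$ is the composite
\[ \tr(f): R \to D \otimes_R D^\vee \xrightarrow{f \otimes 1} D \otimes_R D^\vee\{d\} \to R\{d\}. \]
Traces commute with pullback and with extension of scalars.
We have $\tr(f \oplus g) = \tr(f) + \tr(g)$, and $\tr(f) = f$ if $D = R$.

\section{Isotropy conditions} \label{sec:isotropy}

\subsection{Families and frames}
\begin{definition}
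An \emph{isotropy condition} is a pair $(V,O)$, where $V$ is a representation, say of dimension $n$, and
\[ O = \coprod_{i=0}^n O_i \subset \Gr(V) := \coprod_{i=0}^n \Gr_i(V) \]
is an invariant open subset with the following property: if $S \subset S'$ are subspaces of $V_{\bar k}$ and $S \in O$, then $S' \in O$.
The \emph{associated family} is
\[ \scr F(V,O) = \{ K \subset G_{\bar k} \mid V_{\bar k}^K \in O \}. \]
We call $(V,O)$ \emph{dualizable} if $O_+ \in \SH^G(k)$ is dualizable.
\end{definition}

Given $(V,O)$, let $\St_j \subset V^{\oplus j}$ be the open set of linearly independent tuples $(v_1, \dots, v_j)$.
Thus $\St_0 = \Spec(k)$ and $\St_{n+1} = \emptyset$.
Let $U_j \subset \St_j$ be the open set of tuples with span in $O_j$, and put $U = \coprod_{j=0}^n U_j$.

\begin{lemma} \label{lem:frames}
Let $\scr F = \scr F(V,O)$.
The smooth $G$-scheme $U$ has isotropy in $\scr F$.
If $M \in \SH^G(k)$ vanishes on $U$, then $\E\scr F_+ \otimes M = 0$.
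\end{lemma}
\begin{proof}
If $K$ fixes a frame with span in $O$, then $V_{\bar k}^K$ contains this span, and so lies in $O$.
This is the first claim.

For the second, by Lemma \ref{lem:sieve} we must show that $M$ vanishes on every smooth $X$ with isotropy in $\scr F$.
By (H3) we may assume that $X$ is affine.
For each equivariant map $s: X \to V^{\oplus j}$, the spectrum $M$ vanishes on the invariant open set $s^{-1}(U_j)$.
It remains to see that these sets cover $X$.
Let $x \in X(\bar k)$ have closed orbit and stabilizer $K$.
By Lemma \ref{lem:sections}(2) there is an $s$ such that $s(x)$ is a basis of $V_{\bar k}^K$.
Since $K \in \scr F$, we have $s(x) \in U_j$.
Now apply Lemma \ref{lem:sections}(1).
\end{proof}

\subsection{Dualizability}
By an \emph{arrangement} in a $G$-scheme $P$ we mean a finite étale $G$-scheme $A$ and an invariant closed subscheme $Z \subset A \times P$, subject to the following condition.
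Writing $Z_\alpha \subset P_{\bar k}$ for the fiber over $\alpha \in A(\bar k)$, all scheme-theoretic intersections $Z_I = \bigcap_{\alpha \in I} Z_\alpha$ are smooth.
We denote by $P^\circ$ the complement of the image of $Z$.

\begin{lemma} \label{lem:arrangement}
Let $P$ be a smooth projective $G$-scheme with an arrangement, and let $E$ be a vector bundle on $P$.
Then $\Th_{P^\circ}(E) \in \SH^G(k)$ is dualizable.
\end{lemma}
\begin{proof}
We use induction on the largest number $r$ of indices $\alpha$ for which the $Z_\alpha$ have a common point.
The case $r = 0$ is (H6).

Let $P^{\le m} \subset P$ be the open set of points which lie on $Z_\alpha$ for at most $m$ indices, so that $P^{\le 0} = P^\circ$ and $P^{\le r} = P$.
For $m \ge 1$, the scheme $\coprod_{|I| = m} Z_I$ descends to a smooth projective $G$-scheme $P_m$ over $k$.
It carries the arrangement indexed by $A$ with members $\coprod_{I \not\ni \alpha} Z_{I \cup \{\alpha\}}$.
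At most $r - m$ of these have a common point.

Inside $P^{\le m}$, the $Z_I$ with $|I| = m$ are disjoint.
Hence $P_m^\circ \to P^{\le m}$ is a closed immersion with complement $P^{\le m-1}$.
Its normal bundle is the restriction of the normal bundle $\nu$ of the unramified morphism $P_m \to P$.
By (H5) there is a cofiber sequence
\[ \Th_{P^{\le m-1}}(E) \to \Th_{P^{\le m}}(E) \to \Th_{P_m^\circ}(E \oplus \nu). \]
The third term is dualizable by induction, and $\Th_{P^{\le r}}(E)$ is dualizable by (H6).
Letting $m$ decrease from $r$ to $1$, we obtain the result.
\end{proof}

\begin{proposition} \label{prop:examples}
In each of the following cases, $\scr F$ is the family associated with a dualizable isotropy condition.
\begin{enumerate}
\item $\scr F$ is the trivial family.
\item $G$ is a finite constant group and $\scr F$ is arbitrary.
\item $k$ has characteristic zero, and $\scr F$ consists of the subgroups of $G_{\bar k}$ which are subconjugate to one of finitely many reductive $k$-subgroups $H_1, \dots, H_r$.
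\end{enumerate}
\end{proposition}
\begin{proof}
(1) Take $V$ faithful of dimension $n$, and $O = \Gr_n(V) = \Spec(k)$.

(2) Let $V$ be the regular representation.
The subschemes $\Gr(V^H)$ for $H \notin \scr F$ form an arrangement in $\Gr(V)$, since their intersections are again of the form $\Gr(V')$.
Let $O$ be its complement.
This is an isotropy condition, and it is dualizable by Lemma \ref{lem:arrangement}.
The vector $\sum_{g \in K} g$ has stabilizer $K$, so $V^K \subset V^H$ if and only if $H \subset K$.
Thus $V^K \in O$ if and only if all subgroups of $K$ lie in $\scr F$, that is, $K \in \scr F$.

(3) The variety $G/H_l$ is affine, so it embeds as a closed orbit in a representation $V_l$.
By Luna's slice theorem \cite{Lun73}, over $\bar k$ this orbit has an invariant open neighborhood in which every stabilizer is subconjugate to $H_l$.
The largest such neighborhood $\Omega_l$ is defined over $k$.
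Put $V = \bigoplus_l V_l$, and let $\Omega \subset V$ be the union of the preimages of the $\Omega_l$.
A subgroup of $G_{\bar k}$ fixes a point of $\Omega$ if and only if it belongs to $\scr F$.

Let $O$ be the set of subspaces which meet $\Omega$.
It is open, being the image of an open subset of the tautological subbundle.
So $(V,O)$ is an isotropy condition, and its associated family is $\scr F$.
By functorial principalization \cite[Chapter 3]{Kol07}, there is an equivariant sequence of blow-ups $P \to \Gr(V)$, which is an isomorphism over $O$, such that $P$ is smooth and $P \setminus O$ is a simple normal crossings divisor.
The geometric components of this divisor form an arrangement.
Hence $O_+$ is dualizable by Lemma \ref{lem:arrangement}.
\end{proof}

\section{Traces of Euler classes} \label{sec:traces}
In this section we fix a weakly orientable ring spectrum $R$ and a dualizable isotropy condition $(V,O)$, with $\dim V = n$.
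We abbreviate $\Gr_i = \Gr_i(V)$.

\subsection{Construction}
Choose $N \ge \max(n,1)$ such that $Q^{\oplus N}$ is $R$-orientable on all the $\Gr_i$, and choose orientations.
Put $d_i = N(n-i)$.
The zero section defines an Euler class
\[ \epsilon_i: R_{\Gr_i} \to R_{\Gr_i} \otimes \Th(Q^{\oplus N}) \simeq R_{\Gr_i}\{d_i\}. \]
The fiber of $\epsilon_i$ is $R_{\Gr_i} \otimes (Q^{\oplus N} \setminus 0)_+$.
In particular, $\epsilon_i$ becomes null on any $G$-scheme over which $Q^{\oplus N}$ has a nowhere vanishing invariant section.

Let $T$ be a $G$-scheme and $p: \Gr_i \times T \to T$ the projection.
For $C \in \SH^G(\Gr_i \times T)$ we obtain a map
\[ \epsilon_i(C) := p_\sharp(\epsilon_i \otimes C): R_T \otimes p_\sharp C \to R_T \otimes p_\sharp C\{d_i\}. \]
It is natural in $C$, and compatible with base change in $T$.
If $y: Y \to \Gr_i \times T$ is an open immersion, then $\epsilon_i \otimes y_\sharp C' \simeq y_\sharp(y^*\epsilon_i \otimes C')$.
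Hence, for every invariant open $Y' \subset Y$,
\begin{equation} \label{eq:null}
\epsilon_i(Y/Y') = 0 \quad\text{if $Q^{\oplus N}$ has a nowhere vanishing invariant section on $Y$.}
\end{equation}

\begin{definition}
For $0 \le i \le n$, we put
\[ a_i = \tr\bigl(\epsilon_i(\Gr_i/O_i)\bigr) \in R^{2d_i,d_i}(k). \]
\end{definition}
The trace exists because $\Gr_{i+}$ is dualizable by (H6), and $O_{i+}$ by assumption.

Suppose now that $T$ is a $G$-scheme over $\St_j$, with $j \le n$.
The tautological frame gives an invariant section $(v_1, \dots, v_j, 0, \dots, 0)$ of $Q^{\oplus N}$ on $\Gr_i \times T$.
It is nowhere vanishing on the invariant open set
\begin{equation} \label{eq:Y}
Y = \{ (S,t) \mid \langle v_1(t), \dots, v_j(t) \rangle \not\subset S \} \subset \Gr_i \times T.
\end{equation}

\subsection{Vanishing}
\begin{proposition} \label{prop:vanishing}
Each $a_i$ restricts to zero on $U$.
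\end{proposition}
\begin{proof}
Let $T = U_j$, and let $Y$ be as in \eqref{eq:Y}.
If $(S,t) \notin Y$, then $S$ contains a subspace lying in $O$, and so $S \in O_i$.
Thus $Y$ and $O_i \times T$ cover $\Gr_i \times T$, and by (H2)
\[ (\Gr_i \times T)/(O_i \times T) \simeq Y/(Y \cap (O_i \times T)) \in \SH^G(\Gr_i \times T). \]
By \eqref{eq:null}, the map $\epsilon_i(\Gr_i/O_i)$ becomes null over $T$.
So does its trace.
\end{proof}

\subsection{Invertibility}
\begin{proposition} \label{prop:unit}
Let $0 \le j \le n$, and let $M$ be an $R$-module which vanishes on $U_j$ and on $\St_{j+1}$.
Then $M/a_j$ vanishes on $\St_j$.
\end{proposition}
\begin{proof}
On $\St_j$ we have an exact sequence of vector bundles
\begin{equation} \label{eq:W}
0 \to \scr O^{\oplus j} \xrightarrow{(v_1, \dots, v_j)} V \to W \to 0.
\end{equation}
The scheme $\St_{j+1}$ is the preimage of $W \setminus 0$ in $V \times \St_j$, so it is a vector bundle torsor over $W \setminus 0$.
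Hence $M$ vanishes on $W \setminus 0$.

\emph{Reduction to a statement about a ring.}
Let $T_0 \subset \St_j$ be an invariant closed subscheme with complement $U_j$, and let $T \to T_0$ be the vector bundle torsor of splittings of \eqref{eq:W}.
Since $M/a_j$ vanishes on $U_j$, it suffices to prove that it vanishes on $T$.

Let $\scr S$ be the sieve of smooth $G$-schemes over $T$ which admit a $T$-morphism to $W_T \setminus 0$.
Put $R' = R_T \otimes \widetilde\E\scr S$.
By Lemma \ref{lem:sieve}, this is a commutative $R_T$-algebra and $M_T \simeq R' \otimes_{R_T} M_T$.
It thus suffices to prove that $a_j: R' \to R'\{d_j\}$ is an equivalence.

The ring $R'$ vanishes on $W_T \setminus 0$.
The scheme $W_T^{\oplus m} \setminus 0$ is covered by $m$ invariant open sets which map to $W_T \setminus 0$, so $R'$ vanishes on it as well.
Therefore
\begin{equation} \label{eq:kill}
R' \otimes X_+ = 0 \quad\text{if $X$ is smooth over $T$ and maps to $W_T^{\oplus m} \setminus 0$ for some $m$.}
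\end{equation}

\emph{Splitting the Grassmannian.}
Put $P = \Gr_j \times T$ and $O' = O_j \times T$.
The span of the frame defines a section $\sigma: T \to P$.
The open set $Y$ of \eqref{eq:Y} is the complement of $\sigma$.
Since $T$ lies over the complement of $U_j$, the section $\sigma$ avoids $O'$; in other words $O' \subset Y$.

Over $T$ we have $V = \scr O^{\oplus j} \oplus W_T$.
Let $B \subset P$ be the open set of subspaces complementary to $W_T$.
These are graphs of linear maps, so $B \simeq W_T^{\oplus j}$, with $\sigma$ as the zero section.
Moreover $Q|_B$ is the pullback of $W_T$.
Since $P = B \cup Y$, by (H2) the map
\[ B_+ \oplus Y/O' \to P/O' \in \SH^G(P) \]
has fiber $(B \cap Y)_+$.
But $B \cap Y \simeq W_T^{\oplus j} \setminus 0$.
Applying $R' \otimes p_\sharp(-)$ and using \eqref{eq:kill}, we get an equivalence of $R'$-modules
\[ (R' \otimes B_+) \oplus (R' \otimes Y/O') \simeq R' \otimes P/O'. \]
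By naturality it identifies $\epsilon_j(B_+) \oplus \epsilon_j(Y/O')$ with $\epsilon_j(P/O')$.
Both summands are dualizable, because their sum is.

\emph{Computing the trace.}
After extending scalars to $R'$, we thus have
\[ a_j = \tr(\epsilon_j(B_+)) + \tr(\epsilon_j(Y/O')). \]
The second term is zero by \eqref{eq:null}.
As $B$ is a vector bundle over $T$, we have $R' \otimes B_+ \simeq R'$, so the first term is the map $\epsilon_j(B_+)$ itself.
Its fiber is $R' \otimes (Q^{\oplus N}|_B \setminus 0)_+$.
This is zero by \eqref{eq:kill}, since $Q^{\oplus N}|_B \setminus 0$ maps to $W_T^{\oplus N} \setminus 0$.
Hence $a_j$ is an equivalence on $R'$.
\end{proof}

\section{Completion} \label{sec:main}

\subsection{Main result}
\begin{theorem} \label{thm:main}
Let $R$ be a weakly orientable ring spectrum, and let $(V,O)$ be a dualizable isotropy condition with associated family $\scr F$.
Let $\ua = (a_0, \dots, a_n)$ be the classes of \S\ref{sec:traces}.
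For every $R$-module $M$ there are natural equivalences
\[ \Gamma_{\ua} M \simeq \E\scr F_+ \otimes M \quad\text{and}\quad M^\wedge_{\ua} \simeq \iHom(\E\scr F_+, M), \]
over and under $M$ respectively.
The same holds if $\ua$ is enlarged by finitely many homogeneous elements $b \in R^{2*,*}(k)$ such that $R[b^{-1}]$ vanishes on $U$.
\end{theorem}
\begin{proof}
We show that both maps in the diagram
\[ \Gamma_{\ua} R \leftarrow \E\scr F_+ \otimes \Gamma_{\ua} R \to \E\scr F_+ \otimes R \]
of modules over $R$ are equivalences.
The displayed statements then follow by applying $(-) \otimes_R M$ and $\iHom_R(-,M)$.

By Proposition \ref{prop:vanishing}, $R[a_i^{-1}]$ vanishes on $U$.
Hence $\E\scr F_+ \otimes R[a_i^{-1}] = 0$ by Lemma \ref{lem:frames}.
In other words $\E\scr F_+ \otimes \Gamma_{a_i} R \simeq \E\scr F_+ \otimes R$ for each $i$, and the right hand map is an equivalence.

The cofiber of the left hand map is $\Gamma_{\ua} L$, where $L = \widetilde\E\scr F \otimes R$.
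Put $L_j = L/(a_j, \dots, a_n)$, so that $L_{n+1} = L$ and $L_j = L_{j+1}/a_j$.
By Lemmas \ref{lem:sieve} and \ref{lem:frames}, $L$ vanishes on $U$, and hence so do all the $L_j$.
We claim that $L_j$ vanishes on $\St_j$.
This holds for $j = n+1$ because $\St_{n+1}$ is empty, and Proposition \ref{prop:unit} gives the step from $j+1$ to $j$.
Since $\St_0 = \Spec(k)$, we find that $L_0 = 0$.
Thus $\Gamma_{\ua} L = 0$ by \eqref{eq:koszul}.

Finally, suppose that $R[b^{-1}]$ vanishes on $U$.
Then $\Gamma_{\ua} R[b^{-1}] \simeq \E\scr F_+ \otimes R[b^{-1}] = 0$ by Lemma \ref{lem:frames}.
Hence adding $b$ to the list does not change $\Gamma_{\ua} R$.
\end{proof}

\subsection{Algebraic cobordism}
Let $V$ be a faithful representation of dimension $n$, and let $O = \Gr_n(V)$.
Then $\scr F(V,O)$ is the trivial family, $U = \St_n$, and $a_n = 0$.
The quotient $U/G \simeq \mathrm{GL}_n/G$ is a smooth affine variety.
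A basis $u_0 \in U(k)$ gives a rational point of it, and the augmentation is the composite
\[ \MGL_G^{2*,*}(k) \to \MGL_G^{2*,*}(U) = \MGL^{2*,*}(U/G) \xrightarrow{u_0^*} \MGL^{2*,*}(k). \]
Recall that $J$ denotes its kernel, and $e$ the exponential characteristic of $k$.

The torsor $U \to U/G$ need not be Nisnevich locally trivial, so the next lemma is not formal.

\begin{lemma} \label{lem:augmentation}
If $b \in J$ is homogeneous, then $\MGL_G[1/e][b^{-1}]$ vanishes on $U$.
\end{lemma}
\begin{proof}
We use two known results.
First, on a scheme of finite dimension, a motivic spectrum is zero if its pullback to each residue field is zero \cite[Proposition B.3]{BH21}.
Second, for every field $F$ of exponential characteristic $e$, the canonical map from the Lazard ring to $\MGL^{2*,*}(F)$ is an isomorphism after inverting $e$ \cite[Proposition 8.2]{Hoy15}.
In particular $\MGL^{2*,*}(F)[1/e]$ is unchanged by field extensions.

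Let $\bar b \in \MGL^{2*,*}(U/G)$ be the image of $b$.
By these two results, it suffices to show that $\bar b$ vanishes at the image of each point $u \in U(F)$, where $F/k$ is a field extension.
The two pullbacks of $\bar b$ to $(U \times U)/G$ agree, as both are the restriction of $b$ to $U \times U$.
Evaluating at $(u,u_0)$, we see that the value of $\bar b$ at $u$ is the base change to $F$ of its value at $u_0$.
This is zero because $b \in J$.
\end{proof}

Let $E_m \subset V^{\oplus m}$ be the open set of tuples which span $V$, and embed $E_m$ in $E_{m+1}$ by appending the zero vector.
The action on $E_m$ is free.
For a smooth $G$-scheme $X$, the Borel theory is the graded spectrum
\[ \MGL(X_{hG}) = \lim_m \MGL((X \times E_m)/G). \]
The following is the usual geometric model of $\E G$; compare \cite[\S4.2]{MV99}.

\begin{lemma} \label{lem:model}
The map $\colim_m E_{m+} \to \E G_+$ is an equivalence in $\SH^G(k)$.
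\end{lemma}
\begin{proof}
Its cofiber $C$ satisfies $\E G_+ \otimes C \simeq C$.
By Lemma \ref{lem:frames} it suffices to show that $C$ vanishes on $U$, that is, that $\colim_m E_{m+} \simeq \one$ over $U$.
Let $v$ be the tautological basis.
The $\A^1$-homotopies $w \mapsto (w,tv)$ and $w \mapsto (tw,v)$ connect the inclusion $E_m \to E_{m+n}$ to the constant map with value $(0,v)$.
Hence this inclusion induces the null map between the fibers of $E_{m+} \to \one$ and $(E_{m+n})_+ \to \one$, and the colimit of these fibers is zero.
\end{proof}

\begin{corollary} \label{cor:mgl}
The classes $\ua = (a_0, \dots, a_{n-1})$ lie in $J$, and the following hold.
\begin{enumerate}
\item For every $\MGL_G$-module $M$ we have $\Gamma_{\ua} M \simeq \E G_+ \otimes M$ and $M^\wedge_{\ua} \simeq \iHom(\E G_+, M)$.
\item For every smooth $G$-scheme $X$, the comparison map induces $\MGL_G(X)^\wedge_{\ua} \simeq \MGL(X_{hG})$.
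\item If $e$ is invertible on $M$, then (1) holds for every finite list of homogeneous elements of $J$ containing $\ua$.
\end{enumerate}
\end{corollary}
\begin{proof}
The $a_i$ vanish on $U$ by Proposition \ref{prop:vanishing}, so they lie in $J$.
Part (1) is Theorem \ref{thm:main}, since the class $a_n = 0$ may be omitted.
For (2), take $M = \MGL_G$ and pass to sections over $X$, using Lemma \ref{lem:model} and Example \ref{ex:mgl}.
For (3), apply the last claim of Theorem \ref{thm:main} to $R = \MGL_G[1/e]$, using Lemma \ref{lem:augmentation}.
\end{proof}

\subsection{Homotopy $K$-theory}
Let $\scr F$ be a family as in Proposition \ref{prop:examples}, generated by linearly reductive $k$-subgroups $H_1, \dots, H_r$.
Write $R(G) = K_0^G(k)$ for the representation ring, and put
\[ J_{\scr F} = \ker\Bigl(R(G) \to \prod_l R(H_l)\Bigr). \]

\begin{corollary} \label{cor:kgl}
Suppose that $k$ is infinite.
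For every sufficiently large finite list $\ub$ of elements of $J_{\scr F}$ and every $\KGL_G$-module $M$, we have
\[ \Gamma_{\ub} M \simeq \E\scr F_+ \otimes M \quad\text{and}\quad M^\wedge_{\ub} \simeq \iHom(\E\scr F_+, M). \]
\end{corollary}
\begin{proof}
Choose a dualizable isotropy condition $(V,O)$ with associated family $\scr F$.
Multiplying by powers of the Bott element, we regard the $a_i$ as elements of $R(G)$.
A basis of $V^{H_l}$ defines a morphism $G/H_l \to U$.
Since $K_0^G(G/H_l) = R(H_l)$, Proposition \ref{prop:vanishing} shows that $a_i \in J_{\scr F}$.
By Theorem \ref{thm:main}, it remains to prove that $\KGL_G[b^{-1}]$ vanishes on $U$ for each $b \in J_{\scr F}$.

Write $b = [A] - [B]$ for representations $A$ and $B$.
They are isomorphic over each $H_l$ by semisimplicity, and hence over each $K \in \scr F$.
Let $X \to U$ be a vector bundle torsor with $X$ affine, and let $x \in X(\bar k)$ have closed orbit and stabilizer $K$.
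Then $K \in \scr F$, so the isomorphisms form a nonempty open subset of $\Hom(A,B)_{\bar k}^K$.
By Lemma \ref{lem:sections}(2), the values at $x$ of the equivariant maps $X \to \Hom(A,B)$ form a $k$-subspace which spans this space.
As $k$ is infinite, this subspace is Zariski dense.
So some equivariant map is invertible at $x$.
By Lemma \ref{lem:sections}(1), $X$ is covered by invariant open sets over which $A \simeq B$.
On these we have $b = 0$, and therefore $\KGL_G[b^{-1}]$ vanishes on $X$ and on $U$.
\end{proof}

\begin{thebibliography}{AHJM88}

\bibitem[AHJM88]{AHJM88} J.~F. Adams, J.-P. Haeberly, S.~Jackowski and J.~P. May, \emph{A generalization of the Atiyah--Segal completion theorem}, Topology 27 (1988).

\bibitem[AS69]{AS69} M.~F. Atiyah and G.~B. Segal, \emph{Equivariant $K$-theory and completion}, J. Differential Geom. 3 (1969).

\bibitem[BH21]{BH21} T.~Bachmann and M.~Hoyois, \emph{Norms in motivic homotopy theory}, Ast\'erisque 425 (2021).

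\bibitem[CJ23]{CJ23} G.~Carlsson and R.~Joshua, \emph{Equivariant algebraic $K$-theory, $G$-theory and derived completions}, Adv. Math. 430 (2023).

\bibitem[GH23]{GH23} D.~Gepner and J.~Heller, \emph{The tom Dieck splitting theorem in equivariant motivic homotopy theory}, J. Inst. Math. Jussieu 22 (2023).

\bibitem[GM97]{GM97} J.~P.~C. Greenlees and J.~P. May, \emph{Localization and completion theorems for $MU$-module spectra}, Ann. of Math. 146 (1997).

\bibitem[HM13]{HM13} J.~Heller and J.~Malag\'on-L\'opez, \emph{Equivariant algebraic cobordism}, J. Reine Angew. Math. 684 (2013).

\bibitem[Hoy15]{Hoy15} M.~Hoyois, \emph{From algebraic cobordism to motivic cohomology}, J. Reine Angew. Math. 702 (2015).

\bibitem[Hoy17]{Hoy17} M.~Hoyois, \emph{The six operations in equivariant motivic homotopy theory}, Adv. Math. 305 (2017).

\bibitem[Hoy20]{Hoy20} M.~Hoyois, \emph{Cdh descent in equivariant homotopy $K$-theory}, Doc. Math. 25 (2020).

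\bibitem[KR24]{KR24} A.~A. Khan and C.~Ravi, \emph{Generalized cohomology theories for algebraic stacks}, Adv. Math. 458 (2024).

\bibitem[Kol07]{Kol07} J.~Koll\'ar, \emph{Lectures on resolution of singularities}, Ann. of Math. Stud. 166, Princeton University Press, 2007.

\bibitem[Kri12]{Kri12} A.~Krishna, \emph{Equivariant cobordism of schemes}, Doc. Math. 17 (2012).

\bibitem[Kri18]{Kri18} A.~Krishna, \emph{The completion problem for equivariant $K$-theory}, J. Reine Angew. Math. 740 (2018).

\bibitem[LV24]{LV24} M.~La Vecchia, \emph{The local (co)homology theorems for equivariant bordism}, Geom. Topol. 28 (2024).

\bibitem[Lun73]{Lun73} D.~Luna, \emph{Slices \'etales}, Bull. Soc. Math. France, M\'em. 33 (1973).

\bibitem[MV99]{MV99} F.~Morel and V.~Voevodsky, \emph{$\A^1$-homotopy theory of schemes}, Publ. Math. IH\'ES 90 (1999).

\bibitem[Sch24]{Sch24} S.~Schwede, \emph{Chern classes in equivariant bordism}, Forum Math. Sigma 12 (2024).

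\bibitem[Tho88]{Tho88} R.~W. Thomason, \emph{Equivariant algebraic vs.\ topological $K$-homology Atiyah--Segal-style}, Duke Math. J. 56 (1988).

\end{thebibliography}

\end{document}
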